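# Loop spaces of Poincaré duality complexes without a sphere retract

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanton and Theriault decomposed the loop space of a Poincaré duality complex $M$ when its lower skeleton $\overline M$ is a co-H-space and a bottom sphere retracts off $M$. We remove the retraction of $M$ and replace the sphere by a much more general wedge summand of $\overline M$. For a bottom sphere summand we also remove the co-H hypothesis. When $\overline M$ is a co-H-space and $\dim M$ is odd, we determine exactly when the top cell is inert, integrally and at every prime. In even dimensions we show that it is inert at every prime not dividing $\chi(\chi-2)(\chi-3)$, where $\chi$ is the Euler characteristic of $M$.

## 1. Introduction

Let $M$ be a simply connected Poincaré duality complex of dimension $n\ge4$, with cofibration
$$S^{n-1}\xrightarrow{f}\overline M\xrightarrow{i}M .$$
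The map $f$ is *inert* if $\Omega i$ has a right homotopy inverse. Write $Y\rtimes Z=(Y\times Z)/(*\times Z)$. J. Wu asked for a general decomposition of $\Omega M$ when $\overline M$ is a co-H-space.

### Known results

Stanton and Theriault [ST, Theorem 1.1] assume that $M$ is $(m-1)$-connected with $2\le m<n$, that $\overline M$ is a co-H-space, and that $S^m$ is a retract of $M$. Then $\overline M\simeq S^m\vee A$, there is a cofibration $B\to A\to S^{n-m}$, and the retraction has fibre $A\vee(B\wedge\Omega S^m)$. Hence
$$\Omega M\simeq\Omega S^m\times\Omega\big(A\vee(B\wedge\Omega S^m)\big).$$

Beben–Theriault [BT1] and Huang [H2] decompose $\Omega M$ when $\overline M$ has a dual pair of spheres $S^m\vee S^{n-m}$ as a wedge summand. For co-H skeleta, [H2] produces such a summand from a dual pair of spherical classes after inverting small primes.

Rationally, $f$ is inert unless $H^*(M;\mathbb Q)$ is generated by one element [HL]. Integrally, it is inert if a bottom sphere retracts off $M$ [T], and [H1] gives comparison criteria. Basu, Chenery, Huang, Stanton and Theriault [BCHST] prove inertness under homological conditions, without a co-H hypothesis, after inverting all primes up to a bound that grows with $n$. They also show that the top cell of $SU(3)$ is not integrally inert.

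### New results

Fix a nonempty set $P$ of primes and localise all spaces at $P$. Taking all primes gives integral statements. Hypotheses need only hold after localisation.

For a stable self-map $\varphi$ of a finite complex, let $\Lambda(\varphi)\in\mathbb Z_{(P)}$ be its Lefschetz number on reduced homology. Thus $\Lambda(1)$ is the reduced Euler characteristic $\widetilde\chi$. For simply connected co-H-spaces, $A\circ X$ denotes the Theriault product, a desuspension of $A\wedge X$ recalled in §2. In particular $A\circ S^m\simeq\Sigma^{m-1}A$.

**Theorem A.** *Let $\overline M\simeq X\vee A$ be a co-H-space. Suppose that:*

1. *for each $p\in P$, any two classes of $\widetilde H^*(X;\mathbb F_p)$ have zero product in $H^*(M;\mathbb F_p)$;*
2. *some stable self-map of $X$ has Lefschetz number a unit in $\mathbb Z_{(P)}$.*

*Then $A\circ X\simeq S^{n-1}\vee D$ for a co-H-space $D$, the map $f$ is inert, and*
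$$\Omega M\simeq\Omega X\times\Omega E,\qquad E=A\vee(D\rtimes\Omega X).\tag{$*$}$$
*If the pinch map $\overline M\to X$ extends over $M$, then $E$ is the homotopy fibre of the extension.*

For $X=S^m$, condition 2 is automatic, and so is condition 1 unless $n=2m$. The hypotheses of [ST] imply both conditions, and then $D\simeq\Sigma^{m-1}B$ and $E$ is their fibre. So Theorem A contains their theorem. It also applies when no sphere is even a stable retract of $\overline M$ (§8).

The next theorem assumes no wedge splitting. Let $\chi=\chi(M)$. Let $\tau_p$ be the rank over $\mathbb F_p$ of the bilinear form $(\varphi,\psi)\mapsto\Lambda(\varphi\psi)\bmod p$ on stable self-maps of $\overline M$.

**Theorem B.** *Let $\overline M$ be a co-H-space.*

1. *If $f$ is inert, then $\tau_p\ge1$ for every $p\in P$.*
2. *If every $p\in P$ satisfies $\tau_p\geq 2$ or $p\nmid\chi(\chi-2)(\chi-3)$, then $f$ is inert.*
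3. *If $n$ is odd, then $f$ is inert if and only if $\overline M$ has a stable self-map of Lefschetz number $1$.*

None of the three factors in part 2 can be omitted (§8). After completion, Theorem B removes the cup product condition from Theorem A.

**Theorem C.** *Let $P=\{p\}$ and let $\overline M$ be a co-H-space.*

1. *If $\overline M\simeq X\vee A$ and $A\circ X\simeq S^{n-1}\vee D$, then $(*)$ holds after $p$-completion. If $n$ is odd, such a $D$ exists for every splitting with $p\nmid\widetilde\chi(X)$.*
2. *If $\tau_p\ge2$ or $p\nmid\chi(\chi-2)(\chi-3)$, then the $p$-completed homotopy type of $\Omega M$ depends only on $\overline M$ and $n$.*

Finally, for a bottom sphere the co-H hypothesis is unnecessary. We state this integrally.

**Theorem D.** *Let $\overline M\simeq S^m\vee A$, with $A$ arbitrary. Suppose that the class $x\in H^m(M)$ of the sphere has $x^2=0$, and put $y=x\cap[M]\in H_{n-m}(A)$. Let $B\to A$ be a map from a simply connected space that induces a decomposition $\widetilde H_*(A)\cong\widetilde H_*(B)\oplus\mathbb Zy$. Then $f$ is inert and*
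$$\Omega M\simeq\Omega S^m\times\Omega\big(A\cup_B(B\rtimes\Omega S^m)\big),$$
*where the union is a homotopy pushout. Such a $B$ always exists if $M$ is $(m-1)$-connected.*

These results do not settle Wu's question in every case. We give no formula when $\tau_p=0$. Theorem B leaves inertness undecided when $n$ is even, $\tau_p=1$ and $\chi\equiv0$ or $3\pmod p$.

## 2. Preliminaries

Spaces have finite type over $\mathbb Z_{(P)}$. A map of simply connected spaces, or of connected H-spaces, is therefore an equivalence if it is a mod $p$ homology isomorphism for all $p\in P$. Unless stated otherwise, homology has coefficients in $k=\overline{\mathbb F}_p$ for an arbitrary $p\in P$. By the Hopf trace formula, $\Lambda\bmod p$ can be computed with these coefficients. Composition of maps is written by juxtaposition.

### 2.1. Products of co-H-spaces

For a simply connected co-H-space $Y$, put $KY=\Sigma^{-1}\Sigma^\infty Y$ and $h(Y)=H_*(KY)$. Choose a right homotopy inverse $s$ of the evaluation $\mathrm{ev}:\Sigma\Omega Y\to Y$, summand by summand if $Y$ is a wedge. It embeds $h(Y)$ in $H_*(\Omega Y)$, and $H_*(\Omega Y)$ is the tensor algebra $T(h(Y))$ [Be].

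We recall the Theriault product; see Gray [G2]. The idempotents $s\,\mathrm{ev}$ for $Y$ and $Y'$ both act on $\Sigma\Omega Y\wedge\Omega Y'$, by moving the suspension coordinate. Their composite $e$ is idempotent on homology with any field coefficients. So this space is the wedge of the telescopes of $e$ and $1-e$. The first telescope is $Y\circ Y'$. We regard $S^1$ as a unit for this product and use three properties.

**(P1)** The space $Y\circ Y'$ is a co-H-space, $h(Y\circ Y')=h(Y)\otimes h(Y')$, and $K(Y\circ Y')\simeq KY\wedge KY'$ compatibly with this identification.

**(P2)** Any two maps $a,b$ of co-H-spaces give a map $a\circ b$ inducing $h(a)\otimes h(b)$. The associativity and Koszul symmetry isomorphisms are also induced by maps. All these maps are independent of $k$.

To construct them, include into the ambient suspended smash product, apply $\Sigma\Omega a\wedge\Omega b$ or a permutation, and retract. We use only their effect on homology.

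**(P3)** There are equivalences
$$\Sigma\Omega Y\simeq\bigvee_{j\ge1}Y^{\circ j},\qquad Y'\rtimes\Omega Y\simeq\bigvee_{j\ge0}Y'\circ Y^{\circ j}.$$
The first realises the word length decomposition of $T(h(Y))$.

The first is given by the Hopf constructions on iterated loop multiplication. The second follows from $Y'\rtimes\Omega Y\simeq Y'\vee(Y'\wedge\Omega Y)$ and $Y'\wedge\Omega Y\simeq Y'\circ\Sigma\Omega Y$.

### 2.2. Loop homology

Write $H(t)$ for the Hilbert series of a graded vector space $H$. Put $H=H_*(\Omega\overline M)$, and let $r\in H_{n-2}(\Omega\overline M)$ be the Hurewicz image of the adjoint $\widetilde f$ of $f$. The next lemma does not need a co-H hypothesis.

**Lemma 2.1.** *If $(H/(r))(t)^{-1}=H(t)^{-1}+t^{n-2}$, then $\Omega i$ induces $H/(r)\cong H_*(\Omega M)$.*

*Proof.* By Anick [An, §2], the equality says that $r$ is strongly free. Equivalently, the differential algebra obtained from $H$ by freely adjoining $z$ with $dz=r$ has homology $H/(r)$. Filter the Adams–Hilton model of $M$ [AH] by the number of occurrences of the generator for the top cell. This differential algebra is the $E^1$-term. Hence $E^2=H/(r)$, concentrated in filtration zero. ∎

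From here through §6, $C=\overline M$ is a co-H-space. Put $V=h(C)$, so that $H=T(V)$. Since $f$ is trivial in homology,
$$r=\omega+(\text{words of length}\ge3),\qquad\omega\in V\otimes V.$$
The algebra $T(V\oplus kz)$, with $dV=0$ and $dz=r$, is a minimal Adams–Hilton model of $M$. Its quadratic part is dual to the cup product, up to signs depending on degrees. So $\omega$ is nondegenerate, by Poincaré duality.

Filter $H$ by powers of its augmentation ideal $I$. The associated graded Hopf algebra is $T(V)$ with $V$ primitive. Since $r$ is primitive, $\omega$ is primitive in this associated graded algebra. This means that
$$\kappa\omega=-\omega,\tag{1}$$
where $\kappa$ is the Koszul symmetry of $V\otimes V$.

Let $Q=T(V)/(\omega)=\bigoplus_{j\ge0} Q_j$, graded by word length.

**Lemma 2.2.** *If $\dim_kV\ge2$, then $H_*(\Omega M)=T(V)/(r)$. Its associated graded algebra is $Q$, and its Hilbert series is $(1-V(t)+t^{n-2})^{-1}$.*

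*Proof.* There is a nonzero homogeneous $\xi\in V^*$ with $(\xi\otimes\xi)\omega=0$. This is clear unless $V$ is concentrated in degree $(n-2)/2$, and then it holds because $k$ is algebraically closed. The vector $b=(\xi\otimes1)\omega$ is nonzero and lies in $\ker\xi$.

Choose a homogeneous basis consisting of a vector $a$ with $\xi(a)=1$ and a basis of $\ker\xi$ containing $b$. In each degree, declare shorter words larger, and order words of equal length lexicographically with $a$ largest. Both $r$ and $\omega$ have leading word $ab$, which does not overlap itself.

By the diamond lemma, the words avoiding $ab$ form a basis of both $T(V)/(r)$ and $Q$. They have the stated generating series. So the natural surjection $Q\to\operatorname{gr}(T(V)/(r))$ is bijective, and Lemma 2.1 applies. ∎

### 2.3. Duality

By (P3), a component of $\Sigma\widetilde f$ is a map
$$\omega:S^{n-1}\to C\circ C$$
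that induces the tensor $\omega$ for every $p$. By nondegeneracy, the stable map $S^{n-2}\to KC\wedge KC$ is a Spanier–Whitehead duality. Let $\varepsilon:KC\wedge KC\to S^{n-2}$ be the corresponding evaluation. Each stable self-map $\varphi$ of $C$ has a transpose $\varphi^*$, defined by $(1\wedge\varphi)\omega=(\varphi^*\wedge1)\omega$. We write $\mathbb D$ for the Spanier–Whitehead dual.

**Lemma 2.3.**

(a) *If $Y,Y'$ are retracts of $C$, every stable map $Y\circ Y'\to S^{n-1}$ is induced by a map of spaces.*

(b) *If $F$ is a finite spectrum and $F'$ is any spectrum, the degree of any composite $S^d\to F\wedge F'\to S^d$ is the Lefschetz number of a self-map of $F$.*

*Proof.* (a) By Poincaré duality, $C$ has cohomological dimension at most $n-2$. So $Y\circ Y'$ has cohomological dimension at most $2n-5$, and the Freudenthal theorem applies.

(b) By adjunction, the first map factors through the coevaluation $S^d\to F\wedge\Sigma^d\mathbb DF$. Every map $F\wedge\Sigma^d\mathbb DF\to S^d$ is evaluation preceded by $\varphi\wedge1$, for a self-map $\varphi$ of $F$. The composite is the trace $\Lambda(\varphi)$, up to a sign that can be absorbed in $\varphi$. ∎

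Part (b) is the topological form of an observation of Benson and Carlson [BC].

## 3. Proof of Theorem A

Write $V=U\oplus W$, with $U=h(X)$ and $W=h(A)$. Condition 1 says that $\omega$ has no component in $U\otimes U$. Condition 2 gives $U\ne0$, so $W\neq0$ by nondegeneracy. Thus Lemma 2.2 applies. Let $g:S^{n-1}\to A\circ X$ be the component of $\omega$ that induces $\omega_{WU}\in W\otimes U$.

**Step 1: splitting $A\circ X$.** Let $\gamma:\Sigma^{n-2}\mathbb DKX\to KA$ be adjoint to $g$. Since $\omega_{UU}=0$, the composite
$$\Sigma^{n-2}\mathbb DKX\xrightarrow{\gamma}KA\to KC\simeq\Sigma^{n-2}\mathbb DKC\to\Sigma^{n-2}\mathbb DKX$$
is the identity in mod $p$ homology for every $p\in P$. Hence $\gamma$ has a left inverse $\beta$.

Let $\varphi$ be the self-map in condition 2. Then $\beta\wedge\varphi$ followed by evaluation is a stable map $A\circ X\to S^{n-1}$. Its composite with $g$ has degree $\pm\Lambda(\varphi)$, a unit. By Lemma 2.3(a), $g$ has a left homotopy inverse.

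Let $D$ be the cone of $g$. Adding this left inverse to the quotient map gives an equivalence $A\circ X\simeq S^{n-1}\vee D$. The resulting inclusion of $D$ satisfies
$$W\otimes U=k\,\omega_{WU}\oplus h(D).\tag{2}$$

**Step 2: a map $w:E\to C$.** By (P3),
$$E\simeq A\vee\bigvee_{j\ge1}E_j,\qquad E_j=D\circ X^{\circ(j-1)}.$$
On $A$, let $w$ be the inclusion. Put $G_j=\Omega A\wedge(\Omega X)^{\wedge j}$, and let $c_j:G_j\to\Omega C$ be the iterated commutator. On $E_j$, let $w$ be the composite
$$E_j\to A\circ X^{\circ j}\to\Sigma G_j\to C,$$
whose last map is adjoint to $c_j$.

In homology, $c_j$ is built from coproducts, antipodes, symmetries and products, all of which preserve the $I$-adic filtration. So it sends $\widetilde H_*(G_j)$ into $I^{j+1}$. Since $V$ is primitive in the associated graded algebra,
$$(c_j)_*(a\otimes u_1\otimes\dots\otimes u_j)\equiv[\dots[a,u_1],\dots,u_j]\pmod{I^{j+2}}$$
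for $a\in W$ and $u_1,\dots,u_j\in U$.

A generator in $h(E_j)\subset H_*(\Omega E_j)$ maps to its image in $\widetilde H_*(G_j)$ plus decomposables of $H_*(\Omega\Sigma G_j)$. Those decomposables land in $I^{2j+2}$. Hence $(\Omega w)_*$ sends the generator to the corresponding iterated bracket modulo $I^{j+2}$.

**Step 3: the equivalence.** Multiply the loops on $X\to C$ and on $w$ to obtain
$$\Phi:\Omega X\times\Omega E\to\Omega C\to\Omega M.$$
Let $\mathcal A\subset Q$ be the subalgebra generated by all the brackets $[\dots[a,u_1],\dots,u_j]$ with $j\ge0$. It is closed under bracketing with $U$. So $T(U)\cdot\mathcal A$ is a subalgebra containing $V$, and equals $Q$.

By (1), $\omega$ is the bracket of $\omega_{WU}$ plus an element of $W\otimes W$. In $Q$, the bracket of $\omega_{WU}$ is therefore decomposable in $\mathcal A$. So are all its iterated brackets with $U$. By (2), $\mathcal A$ is generated by $W$ and the brackets coming from $h(D)\otimes T(U)$.

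Step 2 and Lemma 2.2 now show that $\Phi_*$ is onto, since the filtration is finite in each degree. By (2), $h(D)(t)=W(t)U(t)-t^{n-2}$. The reciprocal of the Hilbert series of the source of $\Phi_*$ is therefore
$$(1-U(t))\left(1-W(t)-\frac{W(t)U(t)-t^{n-2}}{1-U(t)}\right)=1-V(t)+t^{n-2}.$$
This agrees with the target. So $\Phi$ is an equivalence. It factors through $\Omega i$, so $f$ is inert.

Finally, suppose the pinch map extends to $M\to X$, with fibre $F$. Then $\Omega X\times\Omega F\to\Omega M$ is an equivalence. The pinch map kills $w$, so $iw$ lifts to $E\to F$. Comparison with $\Phi$ shows that this lift is an equivalence. ∎

## 4. An algebraic splitting theorem

Fix a prime $p$ with $\tau_p\ge2$ or $p\nmid\chi(\chi-2)(\chi-3)$. Put $L=h(S^{n-1})$, a line in degree $n-2$. We have maps $\omega:L\to V\otimes V$ and $\varepsilon:V\otimes V\to L$. Let $R\subset\operatorname{End}(V)$ be the $k$-span of the maps induced by stable self-maps of $C$.

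With $Q_{-1}=0$, there are exact sequences for $j\ge0$,
$$Q_{j-1}\otimes L\xrightarrow{\mu_j}Q_j\otimes V\xrightarrow{\pi_{j+1}}Q_{j+1}\to0,\qquad\mu_j=(\pi_j\otimes1)(1\otimes\omega),\tag{3}$$
where the $\pi_j$ are multiplication maps and $\mu_0=0$. We shall split these sequences using only operations that maps of spaces can realise.

### 4.1. The category of operations

Take the $k$-linear symmetric monoidal subcategory of graded vector spaces generated by the objects $V,L,L^{-1}$, the identification $L\otimes L^{-1}\cong k$, the maps $\omega$ and $\varepsilon$, and $R$. Let $\mathcal B$ be its closure under finite sums and images of idempotents. It is rigid, and the dual of $V$ is $V\otimes L^{-1}$. Its trace $\operatorname{tr}$ is the supertrace. We write $\operatorname{sdim}$ for the trace of the identity.

A morphism between tensor products of the generating objects is a linear combination of string diagrams. The algebra $R$ is closed under transposition. So (1) and the duality identities straighten each $V$-string into a through strand, a cap, a cup or a closed loop, with a single label from $R$. Closed loops are scalars.

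Call a linear map $h(Y)\to h(Y')$ *realisable* if it is a $k$-linear combination of maps induced by maps $Y\to Y'$. By (P2), composites and tensor products of realisable maps are realisable.

**Lemma 4.1.** *Every morphism $V^{\otimes(j+1)}\to V^{\otimes(j-1)}\otimes L$ of $\mathcal B$ is realisable.*

*Proof.* Permutations and $\omega$ are realisable. By Lemma 2.3(a), so is each labelled cap $\varepsilon(\varphi\otimes1)$ with $\varphi\in R$. Hence so is $\varphi\otimes1_L$, which up to sign is the composite
$$V\otimes L\xrightarrow{1\otimes\omega}V^{\otimes3}\xrightarrow{\varepsilon(\varphi\otimes1)\otimes1}L\otimes V\cong V\otimes L.$$

A straightened diagram with the given source and target has $a+1$ caps and $a$ cups for some $a\ge0$. Permute the inputs and apply the labelled caps, producing $a+1$ copies of $L$. Apply $\omega$ to $a$ of them. Use the remaining copy to apply the other labels one at a time, and then permute the outputs. ∎

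A morphism $a$ of $\mathcal B$ is *negligible* if $\operatorname{tr}(ab)=0$ for every $b$ in the opposite direction. The category $\mathcal B$ is symmetric, rigid and Karoubian, has finite-dimensional morphism spaces, and its nilpotent endomorphisms have trace zero. By [EO, Theorem 2.6], its quotient $\overline{\mathcal B}$ by negligible morphisms is a semisimple tensor category. An object is nonzero in $\overline{\mathcal B}$ exactly when it has an endomorphism of nonzero trace.

**Proposition 4.2.** *We have $\dim_kV\ge2$. Every $Q_j$ is a summand of $V^{\otimes j}$ in $\mathcal B$, and every $\mu_j$ has a left inverse in $\mathcal B$.*

The proof is an induction modelled on the Jones–Wenzl recursion [W]. Fix $N\geq1$, and assume that (3) is a split short exact sequence in $\mathcal B$ for all $j<N$. This holds for $N=1$. Then $Q_0,\dots,Q_N$ and $\mu_N$ lie in $\mathcal B$. The next two lemmas show that $\mu_N$ splits. The bound on $\dim_kV$ is noted in the proof of the second.

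### 4.2. A trace criterion

**Lemma 4.3.** *If $Q_N\ne0$ in $\overline{\mathcal B}$, then $\mu_N$ has a left inverse in $\mathcal B$.*

*Proof.* All morphisms below are in $\mathcal B$. We suppress the invertible factors $L$; moving them introduces at most overall signs. For $1\le j\le N$ and $\lambda:Q_j\otimes V\to Q_{j-1}$, put
$$\alpha_j(\lambda)=\lambda\mu_j\in\operatorname{End}(Q_{j-1}),\qquad\beta_j(\lambda)=\pi_j(\lambda\otimes1)(1\otimes\omega)\in\operatorname{End}(Q_j).$$
By duality, $\lambda\mapsto(\lambda\otimes1)(1\otimes\omega)$ is a bijection onto $\operatorname{Hom}(Q_j,Q_{j-1}\otimes V)$. Since $\pi_j$ is split, $\beta_j$ is onto.

The closed diagrams that compute $\operatorname{tr}\alpha_j(\lambda)$ and $\operatorname{tr}\beta_j(\lambda)$ each consist of $\pi_j$, $\lambda$ and $\omega$. They differ only by exchanging the two legs of $\omega$. By (1),
$$\operatorname{tr}\alpha_j(\lambda)=\pm\operatorname{tr}\beta_j(\lambda).\tag{4}$$

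*Claim.* For $0\le j<N$, every traceless endomorphism of $Q_j$ lies in $\alpha_{j+1}(\ker\beta_{j+1})$.

For $j=0$ this holds because $\operatorname{End}(Q_0)=k$. Let $j\ge1$, and let $\psi=\beta_j(\lambda)$ be traceless. By (4), $\alpha_j(\lambda)$ is traceless. By the claim for $j-1$, we may alter $\lambda$ by an element of $\ker\beta_j$ so that $\lambda\mu_j=0$. Since (3) is split for this $j$, we have $\lambda=u\pi_{j+1}$ for some $u:Q_{j+1}\to Q_{j-1}$.

Put $\lambda'=\pi_j(u\otimes1):Q_{j+1}\otimes V\to Q_j$. Then
$$\alpha_{j+1}(\lambda')=\pi_j(u\pi_{j+1}\otimes1)(1\otimes\omega)=\psi,\qquad\beta_{j+1}(\lambda')=\pi_{j+1}\mu_ju=0.$$
This proves the claim.

Thus the image of $\alpha_N$ contains all traceless endomorphisms of $Q_{N-1}$. By hypothesis, the surjectivity of $\beta_N$ and (4), it also contains an endomorphism of nonzero trace. Hence $\alpha_N$ is onto, and its image contains the identity. ∎

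### 4.3. Nonvanishing

**Lemma 4.4.** *The object $Q_N$ is nonzero in $\overline{\mathcal B}$.*

*Proof.* In the Grothendieck ring of $\overline{\mathcal B}$,
$$[Q_{j+1}]=[Q_j][V]-[Q_{j-1}][L]\qquad(0\le j<N).\tag{5}$$

**Case 1: $\tau_p\ge2$.** Then $\dim_k\operatorname{End}_{\overline{\mathcal B}}(V)\ge2$. So $\dim_kV\ge2$, and $V$ has length at least two in $\overline{\mathcal B}$. Tensor products of nonzero objects are nonzero. Hence the lengths $\ell_j$ of the $Q_j$ satisfy $\ell_{j+1}\ge2\ell_j-\ell_{j-1}$. Since $\ell_{-1}=0$ and $\ell_0=1$, we get $\ell_N\ge N+1$.

**Case 2: $p\nmid\chi(\chi-2)(\chi-3)$.** Then $p$ is odd and $n$ is even. Reduce all gradings modulo $2$ and identify $L$ with $k$. By the description by straightened diagrams, this does not change the endomorphisms of $V^{\otimes N}$ or of $Q_N$. Now $V$ is self-dual.

Put $d=\operatorname{sdim}V=2-\chi\ne0$. The $\pm1$ eigenspaces of $\kappa$ have superdimensions $d(d\pm1)/2$. By (1), $\omega$ lies in the $-1$ eigenspace, and it splits off because $\varepsilon\omega=\pm d$. So $V\otimes V=k\oplus Z_+\oplus Z_-$, with
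$$\operatorname{sdim}Z_+=\tfrac12(\chi-2)(\chi-3),\qquad\operatorname{sdim}Z_-=\tfrac12\chi(\chi-3).$$
These elements of $k$ are nonzero and distinct. In particular $\dim_kV\ge2$.

Suppose that $Q_N=0$ in $\overline{\mathcal B}$. By (5), $[V]$ satisfies a monic Chebyshev polynomial whose roots lie in $(-2,2)$. The powers of $V$ then have only finitely many simple constituents, so $\overline{\mathcal B}$ is a fusion category. Its Frobenius–Perron dimension $\operatorname{FP}$ is a ring homomorphism to $\mathbb R$ that is at least $1$ on nonzero objects [EGNO, §3.3]. In particular, an object with $0<\operatorname{FP}<2$ is simple. Thus $V$ is simple, and
$$v=\operatorname{FP}(V)=2\cos\theta,\qquad0<\theta\le\pi/3.$$

By adjunction, each $Z_\pm\otimes V$ contains $V$. If $Z_\pm\otimes V\not\cong V$, then $\operatorname{FP}(Z_\pm)\ge1+1/v>3/2$. This cannot happen for both signs, since $\operatorname{FP}(Z_+)+\operatorname{FP}(Z_-)=v^2-1<3$. If $Z_\pm\otimes V\cong V$, then $\operatorname{FP}(Z_\pm)=1$ and $\operatorname{sdim}Z_\pm=1$. This cannot happen for both signs either, since the superdimensions differ.

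So one of the two objects, call it $T_2$, has
$$\operatorname{FP}(T_2)=v^2-2=2\cos2\theta>3/2.$$
It is simple, and $\theta<\pi/6$. Put $T_1=V$.

Suppose that $T_{j-1}$ and $T_j\subset T_{j-1}\otimes V$ are simple, with Frobenius–Perron dimensions $2\cos((j-1)\theta)$ and $2\cos(j\theta)$, and that $j\theta<\pi/2$. Since $\operatorname{FP}(T_j)\ge1$, we have $j\theta\le\pi/3$, and so $(j+1)\theta<\pi/2$. By adjunction, $T_j\otimes V=T_{j-1}\oplus T_{j+1}$ for some object $T_{j+1}$. It has $\operatorname{FP}(T_{j+1})=2\cos((j+1)\theta)\in(0,2)$, so it is simple.

By induction $j\theta<\pi/2$ for every $j$, which contradicts $\theta>0$. ∎

This proves Proposition 4.2.

## 5. Proof of Theorem B

We need two topological lemmas. The first ends with James's retraction argument.

**Lemma 5.1.** *If $\Sigma\Omega i$ has a right homotopy inverse, then so does $\Omega i$.*

*Proof.* Let $s$ be a right inverse of $\Sigma\Omega i$, and let $F$ be the fibre of $i$, which is simply connected. The map $H_*(\Omega C)\to H_*(\Omega M)$ is onto. So the multiplicative Serre spectral sequence of $\Omega F\to\Omega C\to\Omega M$ collapses, and
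$$H_*(\Omega F)\otimes H_*(\Omega M)\to H_*(\Omega C),\qquad a\otimes b\mapsto a\cdot s_*b,$$
is an isomorphism. Here $s_*$ is desuspended and $s_*1=1$. This isomorphism is realised by a map
$$\Sigma\Omega F\vee\Sigma\Omega M\vee(\Omega F\wedge\Sigma\Omega M)\to\Sigma\Omega C,$$
given on the last summand by $1\wedge s$ followed by the Hopf construction on multiplication. That map is therefore an equivalence. Hence $\Sigma\Omega F\to\Sigma\Omega C$ has a left inverse $\rho$.

The adjoint of $\Sigma\Omega C\xrightarrow{\rho}\Sigma\Omega F\xrightarrow{\mathrm{ev}}F$ is a retraction $\Omega C\to\Omega F$. Together with $\Omega i$ it gives an equivalence $\Omega C\to\Omega F\times\Omega M$. So $\Omega i$ has a right homotopy inverse. ∎

**Lemma 5.2.** *Let $\mu:Y\to Y'$ be a map of simply connected co-H-spaces, with $\widetilde H_*(Y;\mathbb Z_{(P)})$ finitely generated. Suppose that for each $p\in P$ there is a map $\lambda_p:Y'\to Y$ such that $\lambda_p\mu$ is the identity in mod $p$ homology. Then the map from $Y'$ to the cone of $\mu$ has a right homotopy inverse.*

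*Proof.* Put $J=\widetilde H_*(Y;\mathbb Z_{(P)})$ and $u=(\lambda_p\mu)_*$. Then $(u-1)J\subset pJ$. By Cayley–Hamilton, $u$ satisfies a polynomial congruent to a power of $t-1$ modulo $p$. Clearing denominators gives an integer polynomial $q$ and an integer $c_p$ prime to $p$ with $q(u)u=c_p$.

The homology maps induced by maps out of a simply connected co-H-space are closed under sums and differences. So the integers $c$ for which some $\lambda:Y'\to Y$ has $(\lambda\mu)_*=c$ on $J$ form an ideal containing every $c_p$. A generator of this ideal is a unit in $\mathbb Z_{(P)}$. For the corresponding $\lambda$, the map $\lambda\mu$ is an equivalence.

The sum of $\lambda$ and the quotient map is then a homology isomorphism $Y'\to Y\vee\operatorname{Cone}(\mu)$. Its homotopy inverse supplies the required map. ∎

**Part 2.** We construct co-H-spaces $Y_j$ and maps
$$q_j:C^{\circ j}\to Y_j,\qquad\sigma_j:Y_j\to C^{\circ j}$$
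such that, for every $p\in P$, $h(q_j)$ is the quotient map $V^{\otimes j}\to Q_j$ and $h(q_j\sigma_j)=1$. Start with $Y_0=S^1$ and $Y_1=C$. Given these data up to $j$, the map
$$(q_j\circ1)(\sigma_{j-1}\circ\omega):Y_{j-1}\circ S^{n-1}\to Y_j\circ C\tag{6}$$
induces $\mu_j$.

Fix $p$, and let $\lambda$ be a left inverse of $\mu_j$ in $\mathcal B$, given by Proposition 4.2. Since $Q_{j-1}$ is a summand of $V^{\otimes(j-1)}$, the map $\lambda(h(q_j)\otimes1)$ lifts to a morphism $\widetilde\lambda:V^{\otimes(j+1)}\to V^{\otimes(j-1)}\otimes L$ of $\mathcal B$. Then
$$\lambda=(h(q_{j-1})\otimes1)\,\widetilde\lambda\,(h(\sigma_j)\otimes1)$$
is realisable by Lemma 4.1.

Write $\lambda$ as a $k$-linear combination of induced maps, and apply an $\mathbb F_p$-linear retraction $k\to\mathbb F_p$ to the coefficients. The result is still a left inverse of $\mu_j$. It is induced by a single map, since the source is a co-H-space.

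So Lemma 5.2 applies to (6). Its cone $Y_{j+1}$ is a retract of $Y_j\circ C$, and $h(Y_{j+1})=Q_{j+1}$ by (3). Composing the retraction with $q_j\circ1$, and its right inverse with $\sigma_j\circ1$, defines $q_{j+1}$ and $\sigma_{j+1}$.

Now consider
$$\bigvee_{j\ge1}Y_j\xrightarrow{\bigvee\sigma_j}\bigvee_{j\ge1}C^{\circ j}\simeq\Sigma\Omega C\xrightarrow{\Sigma\Omega i}\Sigma\Omega M.$$
By Lemma 2.2, this composite is a mod $p$ homology isomorphism for every $p\in P$, hence an equivalence. So $\Sigma\Omega i$ has a right homotopy inverse, and $f$ is inert by Lemma 5.1.

**Part 1.** This extends the argument for $SU(3)$ in [BCHST]. If $f$ is inert, then by [BT2] the fibre of $i$ is $S^{n-1}\rtimes\Omega M$, its bottom sphere maps by $f$, and the looped fibration splits:
$$\Omega C\simeq\Omega M\times\Omega(S^{n-1}\rtimes\Omega M).\tag{7}$$
So $\Omega f$ has a left homotopy inverse, and $\widetilde f:S^{n-2}\to\Omega C$ has a stable left inverse. By (P3), $1$ is then a finite sum of degrees of composites $S^{n-2}\to(KC)^{\wedge j}\to S^{n-2}$. By Lemma 2.3(b) and additivity, some stable self-map of $C$ has Lefschetz number $1$. In particular, every $\tau_p\ge1$.

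**Part 3.** Necessity was just proved. Conversely, suppose $\Lambda(\varphi)=1$. Since $n$ is odd, $\Lambda(1)=\widetilde\chi(C)=0$. The Gram matrix of $1$ and $\varphi$ therefore has determinant $-1$. So $\tau_p\ge2$ for all $p\in P$, and part 2 applies. ∎

## 6. Proof of Theorem C

We use Gray's Krull–Schmidt theorem [G1]: a connected $p$-complete H-space of finite type is a weak product of atomic spaces, uniquely up to order and equivalence. By finite type, each factor has finite multiplicity.

**Lemma 6.1.** *Let $Z,Z'$ be connected H-spaces of finite type. If*
$$Z\times\Omega(S^{n-1}\rtimes Z)\simeq Z'\times\Omega(S^{n-1}\rtimes Z'),$$
*then $Z$ and $Z'$ are equivalent after $p$-completion.*

*Proof.* Complete everything at $p$. Write $Z\simeq Z_0\times Z_1$ and $Z'\simeq Z_0\times Z_1'$, where $Z_1$ and $Z_1'$ have no atomic factor in common. Suppose they are not both contractible. Let $c$ be the least degree in which either has nonzero homotopy, and let $T$ be an atomic factor of one of them with $\pi_c(T)\ne0$.

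The retraction $S^{n-1}\rtimes Z\to S^{n-1}\rtimes Z_0$ is a homology isomorphism below degree $n-1+c$. So $\Omega(S^{n-1}\rtimes Z)$ is the product of $\Omega(S^{n-1}\rtimes Z_0)$ and a $c$-connected space. The same holds for $Z'$. Thus $T$ has equal multiplicities in $\Omega(S^{n-1}\rtimes Z)$ and $\Omega(S^{n-1}\rtimes Z')$. By hypothesis it then has equal multiplicities in $Z$ and $Z'$, a contradiction. ∎

Part 2 of Theorem C follows from Theorem B, (7) and Lemma 6.1, since $\tau_p$ and $\chi$ depend only on $C$ and $n$.

For part 1, Lemma 2.3(b) gives stable self-maps of $X$ and of $A$ with Lefschetz number $1$. Extend them by zero to $C$. Pairing them with the two wedge projections shows that $\tau_p\ge2$. So $f$ is inert and (7) holds.

On the other hand, (P3) gives
$$A\rtimes\Omega X\simeq A\vee\big((A\circ X)\rtimes\Omega X\big)\simeq E\vee(S^{n-1}\rtimes\Omega X).$$
Apply Ganea's splitting $\Omega(Y\vee Y')\simeq\Omega Y\times\Omega(Y'\rtimes\Omega Y)$ twice. With $Z=\Omega X\times\Omega E$, this gives
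$$\Omega C\simeq Z\times\Omega(S^{n-1}\rtimes Z).$$
Lemma 6.1 now proves $(*)$ after completion.

Finally, let $n$ be odd, and let $e$ be the projection of $C$ onto $X$. On rational homology, transposition is an anti-involution that exchanges degrees $j$ and $n-j$. So $\Lambda(\varphi^*)=-\Lambda(\varphi)$. Since $ee^*$ is its own transpose, $\Lambda(ee^*)=0$. The composite $\varepsilon((1-e)\wedge e)\omega$ therefore has degree
$$\pm\Lambda((1-e)e^*)=\pm\widetilde\chi(X).$$
It factors through the component $S^{n-1}\to A\circ X$ of $\omega$. If $p\nmid\widetilde\chi(X)$, this component has a left homotopy inverse by Lemma 2.3(a), and we take $D$ to be its cone. ∎

## 7. Proof of Theorem D

Here $\overline M$ need not be a co-H-space. We use integral homology until Step 3. The class $y$ generates a direct summand by duality, and it lies in $H_*(A)$ because $x^2=0$.

If $M$ is $(m-1)$-connected, then $A$ has a minimal cell structure of dimension $n-m$. After a change of basis of the top cells, $y$ is represented by a single cell. Deleting that cell gives $B$.

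In general, put $G=\Omega S^m$, so that $H_*(G)=T(u)$ with $|u|=m-1$. Put $E=A\cup_B(B\rtimes G)$ and $J=S^{n-1}\rtimes G$.

**Step 1: changing the attaching map.** Let $\alpha\in\pi_{n-1}(S^m)$ be the component of $f$ on $S^m$. If $n=2m$, its Hopf invariant vanishes because $x^2=0$. So $\alpha$ has finite order, and its adjoint has zero Hurewicz image in the torsion-free group $H_*(G)$.

Put $f'=f-\alpha$, and let $M'$ be its cone. Then $f$ and $f'$ determine the same class $r$. Cup products into the top cell are additive in the attaching map, so $x\cap[M']=y$. The pinch map extends to a retraction $M'\to S^m$; call its fibre $E'$.

**Step 2: identifying $E'$.** The fibre of the pinch map is $A\rtimes G$, and $f'$ lifts to $g:S^{n-1}\to A\rtimes G$. Let $\theta:J\to A\rtimes G$ be its $G$-equivariant extension. This is the map of fibres induced by $(1,f'):S^m\vee S^{n-1}\to S^m\vee A$. By the cube lemma, $E'$ is the cone of $\theta$; compare [BT2].

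Consider the Wang sequence
$$H_n(M')\to H_{n-m}(E')\xrightarrow{\ \cdot u\ }H_{n-1}(E').$$
Its first map, followed by $H_{n-m}(E')\to H_{n-m}(M')$, is cap product with $\pm x$. Also $H_{n-m}(E')=H_{n-m}(A\rtimes G)$. So, up to sign, the image of $[M']$ has the form
$$y'=y\otimes1+\sum_{j\ge1}y_j\otimes u^j\in\widetilde H_*(A)\otimes T(u).$$
Each $y_j$ has degree less than $n-m$, so it lies in $\widetilde H_*(B)$.

By exactness, $y'u$ is a multiple of $g_*[S^{n-1}]$. It generates a direct summand, so $g_*[S^{n-1}]=\pm y'u$. Hence $\theta_*$ sends the standard basis of $\widetilde H_*(J)$ to the classes $\pm y'u^j$ with $j\ge1$. These form a basis of a complement to
$$\widetilde H_*(E)=\widetilde H_*(A)\oplus\big(\widetilde H_*(B)\otimes uT(u)\big).$$
So $E\vee J\to A\rtimes G$ is an equivalence. Therefore $E\simeq E'$ and $G\times\Omega E\simeq\Omega M'$.

**Step 3: returning to $M$.** Take field coefficients. The loop homology of a wedge is the free product $\sqcup$ of the loop homologies. So multiplication gives an isomorphism of vector spaces
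$$T(u)\otimes\big(H_*(\Omega E)\sqcup H_*(\Omega J)\big)\cong H=H_*(\Omega\overline M).\tag{8}$$
The positive-degree part of $H_*(\Omega J)$ maps into the ideal $(z)$ of $H_*(\Omega(S^m\vee S^{n-1}))=T(u,z)$. Hence it maps into $(r)\subset H$. The first map in
$$T(u)\otimes H_*(\Omega E)\to H/(r)\to H_*(\Omega M')$$
is therefore onto. The composite is bijective by Step 2, so the first map is bijective. Now (8) gives
$$H(t)^{-1}=(1-t^{m-1})\left(H_*(\Omega E)(t)^{-1}-\frac{t^{n-2}}{1-t^{m-1}}\right)=(H/(r))(t)^{-1}-t^{n-2}.$$
By Lemma 2.1, $H/(r)=H_*(\Omega M)$. Thus $G\times\Omega E\to\Omega\overline M\to\Omega M$ is an equivalence, which proves both assertions. ∎

## 8. Examples and sharpness

**No sphere summands.** Let $X$ be a finite simply connected suspension with $\widetilde\chi(X)$ a unit in $\mathbb Z_{(P)}$. For large $n$, choose a suspension $A$ and a duality map $S^{n-1}\to A\circ X$. Compose it with the Whitehead product $A\circ X\to X\vee A$, and add any element of $\pi_{n-1}(X)$. The cone $M$ has a nondegenerate cup product pairing over every field, so it is a Poincaré duality complex. Theorem A applies to it.

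For example, take $p$ odd and $X=S^a\cup_{\alpha_1}e^{a+2p-2}$ with $a\ge4$, so that $\widetilde\chi(X)=\pm2$. The operation $\mathcal P^1$ pairs off the four cells of $\overline M$. So no sphere is a stable retract of $\overline M$ at $p$, and the decompositions of [ST], [BT1] and [H2] do not apply at $p$.

**The summand hypothesis is necessary.** Suppose that $M$ is $(m-1)$-connected with $2\le m\le n-2$, that $\overline M$ is a co-H-space, and that $\Omega S^m$ is a retract of $\Omega M$. Then
$$\overline M\to\Sigma\Omega\overline M\to\Sigma\Omega M\to\Sigma\Omega S^m\to S^m$$
is onto on $H_m=\pi_m$. So $S^m$ is a wedge summand of $\overline M$. For such $M$ with $n>2m$, Theorem A therefore shows that $\Omega S^m$ is a retract of $\Omega M$ if and only if $S^m$ is a wedge summand of $\overline M$.

**Connected sums.** Let $M_1,M_2$ have the same even dimension and co-H skeleta, and suppose that neither Euler characteristic is $2$ modulo $p$. The two wedge projections give $\tau_p\ge2$ for $M_1\#M_2$. Its top cell is therefore inert at $p$, even if neither summand has an inert top cell.

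**The three factors in Theorem B.** The sphere $S^{2a}$ has $\chi=2$, and $\mathbb CP^2$ has $\chi=3$. Neither top cell is inert, even rationally.

For $\chi=0$, let $p$ be odd and let $M$ be the $S^3$-bundle over $S^{2p+1}$ of Mimura and Toda. At $p$ it is a retract of $SU(p+1)$ [MT], and its skeleton $S^3\cup_{\alpha_1}e^{2p+1}$ is a co-H-space [BH]. Here $V$ has a basis $u,v$ in degrees $2$ and $2p$, with $\mathcal P^1_*v=u$, and $Q=k[u,v]$. Since $M$ is an H-space, $H_*(\Omega M)$ is commutative. So the derivation $\mathcal P^1_*$ kills $v^p$ there.

A right inverse of $\Omega i$ would lift $v^p$ to a class of $T(u,v)$ killed by $\mathcal P^1_*$. The word $v^p$ is the only word of length at most $p$ in its degree, so by Lemma 2.2 it must occur in the lift. But $\mathcal P^1_*$ preserves word length, and
$$\mathcal P^1_*(v^p)=\sum_{j=0}^{p-1}v^juv^{p-1-j}\ne0\quad\text{in }T(u,v).$$
So the top cell is not inert at $p$.
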